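\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Onset of the superfluid Kelvin-Helmholtz instability in a rotating cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear-flow instability of the interface between superfluid $^3$He-A and $^3$He-B is calculated for a rotating cylinder, with the wall and the meniscus included. The planar criterion applies not at the container radius $R$ but at $R_{\rm eff}=R-\alpha(R/k_0^2)^{1/3}+O(1/k_0)$, where $1/k_0$ is the capillary length. We prove that $\alpha=1.856$ for a pinned contact line, at any contact angle from $35^\circ$ to $145^\circ$, and that $\alpha=0.809$ for a line which slides at $90^\circ$. A sliding line at any other angle binds an edge wave, which in a wide container becomes unstable below the planar threshold. For the experimental cell the pinned result is $R_{\rm eff}\approx2.6$--$2.7$\,mm. This radius has so far been an empirical parameter.
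\end{abstract}

\maketitle

The critical velocity of an interface in shear flow is usually calculated for an unbounded plane \cite{Kelvin}, but it is measured in a vessel. Walls affect surface waves in many ways. A pinned contact line stiffens them \cite{Benjamin,Henderson}, a meniscus shifts their frequencies \cite{Meniscus}, and a sloping shore traps them \cite{Ursell}. A concave wall guides waves as in a whispering gallery \cite{Rayleigh}. In viscous liquids the influence of these effects on a shear-flow threshold is hard to separate from that of dissipation.

In superfluids the threshold is sharp. Blaauwgeers {\it et al.} \cite{Blaauwgeers} observed it at the AB interface of $^3$He, with the A phase following the rotating container and the B phase free of vortices. They explained it by a modified Kelvin-Helmholtz (KH) condition \cite{Blaauwgeers,Volovik}, which has a counterpart for a free surface \cite{Korshunov}. A plane interface with tension $\sigma$ and restoring force $F$ becomes unstable at the counterflow $u_{\rm c}$ and wave vector $k_0$ given by
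\begin{equation}
\tfrac12\rho_{\rm s}u_{\rm c}^2=\sqrt{\sigma F},\qquad k_0=\sqrt{F/\sigma},
\label{planar}
\end{equation}
where $\rho_{\rm s}$ is the B-phase superfluid density. In Ref.~\cite{Blaauwgeers} the critical rotation velocity was taken to be $\Omega_{\rm c}=u_{\rm c}/R$. Later measurements required $\Omega_{\rm c}=u_{\rm c}/R_{\rm eff}$, with $R_{\rm eff}\approx0.87R$ \cite{Hanninen,Finne}. The most complete analysis, by Eltsov, Gordeev, and Krusius \cite{Eltsov}, takes $R_{\rm eff}$ from experiment and notes that $R-R_{\rm eff}$ is comparable to the wavelength. We know of no calculation of this radius. It matters, since the surface tension deduced from the onset is proportional to $R_{\rm eff}^4$.

Here we calculate the onset in the cylinder itself. For $k_0R\to\infty$ we find
\begin{equation}
R_{\rm eff}\equiv\frac{u_{\rm c}}{\Omega_{\rm c}}
=R-\alpha\left(\frac{R}{k_0^2}\right)^{1/3}+O(1/k_0).
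\label{main}
\end{equation}
Let $\theta$ be the contact angle of the rotating equilibrium, measured through the B phase. There are three cases.

(i) If the contact line is pinned and $35^\circ\le\theta\le145^\circ$, then $\alpha=\alpha_{\rm p}=1.856$, independently of $\theta$.

(ii) If the line slides freely and $\theta=90^\circ$, then $\alpha=\alpha_{\rm s}=0.809$.

(iii) If it slides freely at any other fixed angle $0<\theta<180^\circ$, the correction changes sign. For all large $R$ one has $\Omega_{\rm c}R\le(1-\Delta)u_{\rm c}$, with $\Delta(\theta)>0$.

The precise meaning of Eq.~(\ref{main}) is as follows. Let $R_*$ denote its first two terms. There is a constant $M$ such that, for large $k_0R$, the interface is stable when $u_{\rm c}/\Omega\ge R_*+M/k_0$ and unstable when $R/2\le u_{\rm c}/\Omega\le R_*-M/k_0$. The exponent has a simple origin. A mode within a distance $x$ of the wall loses a fraction $x/R$ of the drive, and its confinement costs a fraction $(k_0x)^{-2}$. These balance at $x\sim(R/k_0^2)^{1/3}$.

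We keep the physical assumptions behind Eq.~(\ref{planar}). The normal component rotates with the container, there is no counterflow in the A phase, and $\sigma$, $F$, and $\rho_{\rm s}$ are constant scalars. The B phase fills a deep column $z<\zeta(r,\varphi)$, $r<R$. Up to a constant, the free energy in the rotating frame is
\begin{align}
{\cal F}={}&\int\Big(\sigma\sqrt{1+|\nabla\zeta|^2}+\tfrac12F\zeta^2\Big)d^2r
-\sigma\cos\theta\oint\zeta\,dl\nonumber\\
&+\tfrac12\rho_{\rm s}\int_{\rm B}|\nabla\Phi-{\bf\Omega}\times{\bf r}|^2\,dV .
\label{free}
\end{align}
Minimization over the velocity potential $\Phi$ makes the counterflow incompressible and tangential to the boundaries. For a pinned line $\zeta(R,\varphi)$ is held fixed. As in Ref.~\cite{Volovik}, stability means that the second variation of ${\cal F}$ is positive. Integration by parts turns the last term into
\[
\tfrac12\rho_{\rm s}\!\int_{\rm B}|\nabla\Phi|^2dV
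+\rho_{\rm s}\!\int\!\big(\tfrac12\Omega^2r^2\zeta+\Omega\,\Phi|_{z=\zeta}\,\partial_\varphi\zeta\big)d^2r .
\]

From now on $\sigma=F=k_0=1$ and $\omega=\Omega/u_{\rm c}$, so that $\rho_{\rm s}\Omega^2=2\omega^2$. Only $\omega R\le2$ is needed. We write $x=R-r$, and a prime on a radial function denotes $d/dr$.

The axisymmetric equilibrium has $\Phi=0$. With $\zeta'=\tan\psi$, $S=\sin\psi$, and $c=\cos\psi$, it obeys
\begin{equation}
(rS)'/r=\zeta+\omega^2r^2,\qquad S(0)=0,\quad S(R)=\cos\theta .
\label{equil}
\end{equation}
Differentiation gives $S''+S'/r-S/r^2=\tan\psi+2\omega^2r$. The operator on the left annihilates $r$ and reproduces the Bessel function $I_1(r)$, while $|\tan\psi|\ge|S|$. The maximum principle therefore gives $|S|\le|\cos\theta|\,I_1(r)/I_1(R)+2\omega^2r$. Since $\ln[I_1(r)/r]$ is convex,
\begin{equation}
|S|\le\frac rR\Big(|\cos\theta|\,e^{-\mu x}+\frac8R\Big),
\label{slope}
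\end{equation}
where $\mu=R^{-1}\ln[2I_1(R)/R]\to1$. In particular $c_0\equiv\min c\to\sin\theta$.

Add $w(r)\cos m\varphi$ to $\zeta$ and put $\sqrt{\rho_{\rm s}}\,\Phi=\phi(r,z)\sin m\varphi$. For $m\ge1$ the second-order change in ${\cal F}$ is $\pi Q/2$, with
\begin{align}
Q={}&\int\Big[c^3w'^2+\Big(1+\frac{cm^2}{r^2}\Big)w^2-2\gamma w\phi_{\rm i}\Big]\nonumber\\
&+\iint\Big(\phi_r^2+\phi_z^2+\frac{m^2}{r^2}\phi^2\Big).
\label{Q}
\end{align}
Here $\gamma=\sqrt2\,m\omega$, and $\phi_{\rm i}$ is the value of $\phi$ at the interface. Unless another measure is shown, $\int$ carries $r\,dr$ and $\iint$ carries $r\,dr\,dz$ over the unperturbed B phase. Pinning means $w(R)=0$. The mode $m=0$ does not couple to the flow and is always stable.

We shall use the first positive zeros of $J_m$ and of its derivative \cite{DLMF},
\begin{equation}
j_m,\ j_m'=m+\alpha m^{1/3}+O(m^{-1/3}),
\label{zeros}
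\end{equation}
with $\alpha=\alpha_{\rm p}$ and $\alpha_{\rm s}$, respectively. These constants are $2^{-1/3}$ times the moduli of the first zeros of the Airy function and of its derivative. Let $j$ be either zero, and let $K=j/(R+L)$ with $L$ fixed. For $m$ of order $R$, Eq.~(\ref{zeros}) gives
\begin{equation}
r_m\equiv m/K=R+L-\alpha R^{1/3}K^{-2/3}+O(R^{-1/3}).
\label{rm}
\end{equation}

It is instructive to begin with a flat interface, which can be solved exactly. It is an equilibrium if $\theta=90^\circ$ and the barrier is shaped to cancel the term $\omega^2r^2$ in Eq.~(\ref{equil}). Expand $w=\sum w_ne_n$ in normalized functions $e_n\propto J_m(K_nr)$ with $e_n'(R)=0$. Minimization over $\phi$ leaves
\[
Q=\sum_nD(K_n)w_n^2,\qquad D(k)=1+k^2-\gamma^2/k .
\]
Let $K$ be the positive root of $D$, so that
\begin{equation}
1/\omega=(m/K)\sqrt{2K/(1+K^2)} .
\label{landau}
\end{equation}
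A sliding line is marginal at $K=j_m'/R$. Maximizing Eq.~(\ref{landau}) over $m$ is the Landau criterion for surface modes, familiar from rotating condensates \cite{BEC}. By Eq.~(\ref{rm}) the maximum lies at $K=1+O(R^{-2/3})$ and equals $R-\alpha_{\rm s}R^{1/3}+O(R^{-1/3})$.

For a pinned line a Lagrange multiplier gives the marginal condition $\sum_ne_n(R)^2/D(K_n)=0$, with $K_1<K<K_2$. This is the type of equation used for sloshing with a fixed edge \cite{Henderson}. To reduce it, note that
\[
\frac{1}{D(k)}=\frac{2K^2}{1+3K^2}\left[\frac1{k^2-K^2}+\frac{b}{k^2+\nu^2(k)}\right],
\]
where $b=(1+K^2)/2K^2$ and
\[
\nu^2(k)=1+2K^2-K(1+3K^2)/(k+2K).
\]
Green's formula gives $R\sum_ne_n(R)^2/(K_n^2-K^2)=J_m(KR)/KJ_m'(KR)$. The marginal condition thus becomes
\begin{gather}
J_m(KR)+\ell KJ_m'(KR)=0,\label{robin}\\
\ell=bR\sum_n\frac{e_n(R)^2}{K_n^2+\nu^2(K_n)} .\nonumber
\end{gather}
For the critical modes $K\to1$ and $m/R\to1$. Since $K_n>m/R$, in this limit $5/3\le\nu^2\le3$. With constant $\nu$ the expression for $\ell/b$ would be $I_m(\nu R)/\nu I_m'(\nu R)\to(1+\nu^2)^{-1/2}$. Hence $1/2\le\ell\le\sqrt{3/8}$ in the limit, and Eq.~(\ref{robin}) gives $K(R+\ell)=j_m+o(1)$. The flat pinned interface therefore obeys Eq.~(\ref{main}) with $\alpha_{\rm p}$, and its remainder is asymptotically between $0.50/k_0$ and $0.62/k_0$.

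The real interface is not flat. Its meniscus is neither small nor slowly varying on the scale of the wavelength, so we proceed by inequalities. On each vertical line $\int(\phi_z^2+q^2\phi^2)dz\ge q\phi_{\rm i}^2$. With $q=m/r$, minimization over $\phi_{\rm i}$ gives
\begin{equation}
Q\ge\int\big[c^3w'^2+(1+cq^2-2\omega^2r^2q)w^2\big].
\label{crude}
\end{equation}
This is positive if $m/R<1/8$ or $m/R>8/c_0$. It remains to treat $m/R$ in a fixed interval, where Eq.~(\ref{rm}) holds uniformly.

For these modes we use Jacobi's device of factoring out a positive solution. Let $g=J_m(Kr)$ be positive for $0<r\le R$. Put $\eta=g'/g$, $w=gh$, and $\phi=ge^{Kz}f$. Integrating by parts with Bessel's equation, we obtain the identity
\begin{equation}
Q=P+\int\Big(1+cK^2-\frac{\gamma^2}{K}\Big)w^2+E,
\label{identity}
\end{equation}
where
\begin{align*}
P={}&\int\Big[c^3g^2h'^2+K\Big(\phi_{\rm i}-\frac{\gamma w}{K}\Big)^2\Big]
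+\iint g^2e^{2Kz}|\nabla f|^2,\\
E={}&\int\Big[(1-c)\Big(K^2-\frac{m^2}{r^2}\Big)w^2-\eta\tan\psi\,\phi_{\rm i}^2\\
&\qquad-(1-c^3)\,\eta w\,(\eta w+2gh')\Big]\\
&+R\,\eta(R)\Big[w(R)^2+\int\phi(R,z)^2dz\Big].
\end{align*}
The form $P$ is nonnegative. The middle term contains the planar criterion, and we show next that $E$ is small.

Consider case (i). Choose $K=j_m/(R+L)$, where $L\ge16$ is a constant to be fixed later. The node of $g$ then lies a distance $L$ behind the wall. Below, $C$ denotes positive constants independent of $R$, $m$, $L$, and $M$, and $R$ is taken large last.

The product formula for $J_m$ shows that $\eta$ decreases with $r$ and that $\eta\le m/r$. By Eq.~(\ref{zeros}), $\eta$ vanishes at a distance of order $R^{1/3}$ from the wall. Between the wall and the node $K^2-m^2/r^2=O(R^{-2/3})$, so $g$ is nearly linear there and $\eta(R)=-[1+o(1)]/L$. Thus $-2/L\le\eta\le0$ in a wall layer of width $\sim R^{1/3}$, and $0\le\eta\le m/r$ elsewhere. Also $|K^2r^2-m^2|\le CR^2(R^{-2/3}+x/R)$. With Eq.~(\ref{slope}) these facts give
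\begin{equation}
|S\eta|+S^2\Big|K^2-\frac{m^2}{r^2}\Big|\le C\Big(\frac{e^{-x/2}}{L}+\frac1R\Big).
\label{coeff}
\end{equation}
Since $1-c\le1-c^3\le3S^2/2$, a bound of this form holds for every coefficient in the radial integral of $E$.

Pinning now controls the amplitude near the wall. We have $h=0$ at $x=0$ and $d\ln g/dx\le2/L$. Integrating $h'$ from the wall and using the Schwarz inequality, we find
\begin{equation}
r\,w^2\le c_0^{-3}\,x\,e^{4x/L}\,P .
\label{hardy}
\end{equation}
Hence $\int e^{-x/2}w^2\le CP$. The second term of $P$ then gives $\int e^{-x/2}\phi_{\rm i}^2\le CP$.

To bound the wall term of $E$, note that on each vertical line
\[
\int e^{2Kz}f^2dz\le\frac{e^{2K\zeta}f_{\rm i}^2}{K}+\frac1{K^2}\int e^{2Kz}f_z^2\,dz .
\]
Integrate this over $0<x<1$, where $g$ and $e^{K\zeta}$ vary by bounded factors. Then apply $f(0)^2\le2\int_0^1[f^2+(df/dx)^2]dx$ along the curves $z-\zeta={\rm const}$. The result is $R\int\phi(R,z)^2dz\le CP$. Altogether,
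\begin{equation}
|E|\le\frac CL\,P+\frac CR\int w^2 .
\label{Ebound}
\end{equation}

Suppose that $1/\omega\ge R_*+M$, with $M>L$. Write $\gamma^2/K=2K\omega^2r_m^2$ and $\epsilon=R^{-1/3}$. Equation~(\ref{rm}) and the inequality $CR^{-2/3}|K-1|\le\epsilon(K-1)^2+C^2/4R$ give
\[
\frac{\gamma^2}{K}\le2K+\epsilon(K-1)^2-\frac{(M-L)/C-C}{R}.
\]
Minimization over $K$ shows that
\[
1+cK^2-2K-\epsilon(K-1)^2\ge-\frac{(1-\epsilon)(1-c)}{c-\epsilon}.
\]
The right side is the attraction exerted by the meniscus. By Eq.~(\ref{slope}),
\[
\frac{1-c}{c}\le\frac{\cos^2\theta\;e^{-2\mu x}}{c_0(1+c_0)}+\frac CR .
\]
We integrate the exponential against Eq.~(\ref{hardy}), as in Bargmann's test for bound states \cite{Bargmann}. Collecting the terms of Eq.~(\ref{identity}), we arrive at
\begin{align}
Q\ge{}&\Big[1-\frac{1-\sin\theta}{4\sin^4\theta}-\frac CL-o(1)\Big]P\nonumber\\
&+\frac{(M-L)/C-C}{R}\int w^2 .
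\label{lower}
\end{align}
For $35^\circ\le\theta\le145^\circ$ the fraction containing $\theta$ is below $0.99$. Choosing first $L$ and then $M$ large makes $Q$ positive. This proves stability in case (i).

In case (ii) choose $K=j_m'/R$. Then $\eta(R)=0$, $0\le\eta\le m/r$, and $|S|\le8r/R^2$. The wall term vanishes, $1-c=O(R^{-2})$, and $|E|\le(C/R)(P+\int w^2)$. The same estimate of $\gamma^2/K$, with $L=0$, proves stability without the use of Eq.~(\ref{hardy}).

To prove instability we need one trial function. Let $m$ be the integer nearest to $R$, and keep the above choices of $K$. From here on $L$ is fixed and $C$ may depend on it. Put $f=1$ and $w=\chi K\phi_{\rm i}/\gamma$, with $\chi=\min(x,1)$ in case (i) and $\chi=1$ in case (ii). In case (ii), $P\le CR^{-2}\int w^2$ at once. In case (i), $P\le C\int(e^{-x/2}+R^{-2})\phi_{\rm i}^2$. By Eq.~(\ref{slope}), $e^{K\zeta}$ varies by a bounded factor over the whole cell. Moreover,
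\[
\int e^{-x/2}g^2\le CR\,g(R)^2\le CR\,J_m'(j_m)^2,
\]
whereas $\int g^2=[\frac12+o(1)]R^2J_m'(j_m)^2$. In both cases, therefore, $P+|E|\le(C/R)\int w^2$, and
\[
Q\le\Big[(K-1)^2+2K(1-\omega^2r_m^2)+\frac CR\Big]\int w^2 .
\]
Here $(K-1)^2=O(R^{-4/3})$ and $r_m=R_*+O(1)$. The bracket is negative for $1/\omega\le R_*-M$ if $M$ is large enough. This completes the proof of Eq.~(\ref{main}).

In case (iii) nothing prevents the mode from settling on the meniscus. Let $R\to\infty$ at fixed $x$ and $\omega R$, and measure heights from $-\omega^2R^2$. By Eqs.~(\ref{equil}) and (\ref{slope}) the interface converges to the meniscus of a straight wall. Its height $y$ obeys $S'=y$ and $y'=\tan\psi$, so that $y=2\sin(\psi/2)$. Take $m/R\to1$ and $\omega R=1$, and put $\phi=e^zf$. Then $Q/R$ tends to
\begin{align*}
Q_\infty={}&\int\big[c^3w'^2-(1-c)w^2+(\phi_{\rm i}-\sqrt2\,w)^2\big]dx\\
&+\iint e^{2z}|\nabla f|^2\,dx\,dz .
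\end{align*}
Choose $f=\sqrt2\,e^{-S/2}$ and $w=e^{y-S/2}$. The third term vanishes, the bulk term equals $\frac14\int y^2w^2dx$, and $1-c=y^2/2$. Since $\tan\psi=y\cos(\psi/2)/c$, we get
\begin{equation}
Q_\infty=\int y^2w^2\Big[c\Big(\cos\frac\psi2-\frac c2\Big)^2-\frac14\Big]dx .
\label{edge}
\end{equation}
Now $c/2<\cos(\psi/2)\le(3+c)/4$. The bracket is therefore at most
\[
\frac{c(3-c)^2-4}{16}=-\frac{(1-c)^2(4-c)}{16},
\]
and $Q_\infty<0$ for every $\theta\ne90^\circ$, whichever phase wets the wall.

As in existence proofs for other trapped modes \cite{Evans}, we cut off $w$ and $f$ smoothly over a large distance $X$. This costs $O(1/X)$, so $Q_\infty$ remains negative. With this trial pair fixed, $Q$ stays negative when $\omega R$ is lowered slightly and $R$ is large but finite. This proves (iii).

Near $90^\circ$ the binding is weak. For a straight wall with counterflow $u$, in units of $u_{\rm c}$, minimizing Eq.~(\ref{crude}) over $q$ gives
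\[
Q_\infty\ge\int\big[c^3w'^2+(1-u^4/c)w^2\big]dx .
\]
We have $\max w^2\le2\|w\|\,\|w'\|$ in the $L^2(dx)$ norm, and $\int(1/c-1)dx=2[1-\cos(\delta/2)]$, where $\delta=90^\circ-\theta$. The critical $u$ thus obeys
\begin{equation}
0<1-u^4\le4\,[1-\cos(\delta/2)]^2/\sin^3\theta .
\label{weak}
\end{equation}
At the angle of $68^\circ$ used for the AB interface \cite{Eltsov}, the edge wave lowers the threshold by less than $0.05\%$. In a cell of practical size a sliding line should then behave nearly as in case (ii).

We now compare with experiment, where $R=3$\,mm. The wavelength $\lambda=2\pi/k_0$ is typically 0.3--0.4\,mm. The lower value follows from the numbers in Ref.~\cite{Blaauwgeers}, and the upper one is the estimate of Ref.~\cite{Eltsov}. The first two terms of Eq.~(\ref{main}) give $R_{\rm eff}=2.81$--$2.85$\,mm for a sliding line and $2.57$--$2.65$\,mm for a pinned one. The length $\ell$ in Eq.~(\ref{robin}) adds about $0.03$\,mm to the latter. A line of finite stiffness has a threshold between those of the sliding and pinned lines, since it adds a positive multiple of $w(R)^2$ to $Q$.

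From the absolute onset at zero pressure, Ref.~\cite{Eltsov} obtains $R_{\rm eff}=2.67$\,mm. The independently measured surface tension \cite{Bartkowiak} on which this rests makes it uncertain by at least $0.06$\,mm. The pinned result has this magnitude with no adjustable parameter. It should not be read as a precision test. We have used typical wavelengths rather than those of that run, and we have not evaluated $M$ for a curved meniscus. The anisotropy of $\rho_{\rm s}$ and the curvature of the barrier field are also omitted. The agreement is consistent with pinning but does not establish it. A cleaner test is the scaling $R-R_{\rm eff}\propto(R\lambda^2)^{1/3}$.

The same mechanism affects the later instability events, for which we give only a leading-order estimate. With $N$ vortices of circulation $\kappa$ in a central cluster, the counterflow is $v=\Omega r-\kappa N/2\pi r$. Let $q$ and $p$ be the wave numbers along and across the wall. Near onset, with $v$ in units of $u_{\rm c}$, the local form of $D$ is $(q-1)^2+2p^2+4(1-v)$. Linearizing $v(r)$ at the wall gives Airy's equation for the envelope and, in ordinary units,
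\begin{equation}
v(R)\simeq u_{\rm c}\Big[1+\alpha\Big(\frac{v'(R)}{k_0u_{\rm c}}\Big)^{2/3}\Big].
\label{cluster}
\end{equation}
The critical counterflow at the wall is then not constant, but rises slowly with $N$. The radius deduced from the initial slope $dN/d\Omega$ is shifted from $R$ by two thirds of the shift in Eq.~(\ref{main}). For a pinned line this gives 2.7--2.8\,mm, whereas Ref.~\cite{Eltsov} finds about 2.5\,mm from the slope. Confinement thus accounts for only about half of that shift, and the rest remains unexplained.

The proofs use only the energy (\ref{free}), so they apply to any rotating superfluid with a sharp interface described by it. The planar KH velocity is approached only as $(k_0R)^{-2/3}$, and the correction is about ten percent for a pinned line even when $R$ is ten wavelengths. Equation~(\ref{edge}) also has a meaning for an ordinary inviscid liquid, where $u_{\rm c}$ is the minimum phase velocity of ripples. With a sliding contact line, the meniscus at a straight vertical wall guides a ripple slower than any on the open surface.

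\end{document}
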